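\documentclass[10pt]{amsart}

\usepackage{mathrsfs, amsmath, amsthm, amssymb}
\usepackage{hyperref}

\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\el}{el}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\op}{op}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Mod}{\mathbf{Mod}}
\DeclareMathOperator{\Comod}{\mathbf{Comod}}
\newcommand{\ca}[1]{\mathscr{#1}}
\newcommand{\Prs}[1]{\mathcal{P}\ca{#1}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}

\title[A direct proof of Tannakian recognition]{A direct proof of the Tannakian recognition theorem over commutative rings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Tannaka duality, flat functors, Hopf algebroids}

\begin{document}

\begin{abstract}
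Sch\"appi gave sufficient conditions for an additive tensor category over a commutative ring to be the category of dualizable representations of a flat affine groupoid scheme. We prove his theorem by a short computation with matrix coefficients. Flatness of the fiber functor makes the coalgebroid of matrix coefficients a filtered colimit, and the comodule axioms, read in this colimit, provide generators and relations for every dualizable comodule. The proof needs no auxiliary abelian category and no comonadicity theorem. An appendix gives a short proof of Sch\"appi's recognition theorem for enriched categories.
\end{abstract}

\maketitle

\section{Introduction}

The recognition problem of Tannaka duality asks which tensor categories, given together with a functor to modules, are categories of representations. Over a field it was solved by Saavedra Rivano and Deligne \cite{SAAVEDRA, DELIGNE}, whose arguments take place in abelian categories. Over a general ring the dualizable representations need not have kernels or cokernels. Sch\"appi \cite{FTT} proved a recognition theorem in this setting and applied it to Fontaine--Laffaille modules, where the ground ring is $\mathbb{Z}/p^n\mathbb{Z}$. We give an elementary proof of that theorem.

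\subsection{Recognition theorems over rings}

Wedhorn \cite{WEDHORN} and Duong and Hai \cite{DUONG_HAI} studied the problem over valuation rings and Dedekind rings. For arbitrary rings, the work closest to ours is that of Szlach\'anyi \cite{SZLACHANYI}, on noncommutative bialgebroids, and that of Sch\"appi \cite{FTT}. Both authors extend the fiber functor to a left exact functor on presheaves and show that the comparison functor to comodules has a fully faithful right adjoint. They then prove that the representable presheaves lie in the image of this right adjoint, and finally they determine which comodules are representable. Szlach\'anyi describes the image as a category of sheaves. Sch\"appi obtains the groupoid structure from a general theory of monoidal biadjunctions and Hopf monoidal comonads, which is of independent interest. His later recognition theorems \cite{STACKS, INDABELIAN} concern finitely presentable comodules and work in an abelian category of ind-objects.

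\subsection{Discussion of results}

Fix a commutative ring $R$ and an $R$-algebra $B$, and write $\Mod_B$ for the category of left $B$-modules. A \emph{coalgebroid} is a $B$-$B$-bimodule $H$ on which the two actions of $R$ agree, with bimodule maps $\Delta \colon H \to H \otimes_B H$ and $\varepsilon \colon H \to B$ satisfying the coassociativity and counit laws. A \emph{comodule} is a $B$-module $M$ with a $B$-linear map $\rho \colon M \to H \otimes_B M$ such that
\[
(\Delta \otimes M)\rho = (H \otimes \rho)\rho \qquad\text{and}\qquad (\varepsilon \otimes M)\rho = \id .
\]
It is a \emph{Cauchy comodule} if the module $M$ is finitely generated and projective. These comodules form a category $\Rep(H)$. If $G = \Spec(H)$ is an affine groupoid acting on $\Spec(B)$, then $H$ is a coalgebroid and $\Rep(G)$ means $\Rep(H)$.

For a functor $w \colon \ca{A} \to \Mod_B$, let $\el(w)$ be the category of pairs $(X,x)$ with $X \in \ca{A}$ and $x \in wX$. A morphism $(Y,y) \to (X,x)$ is a morphism $u \colon Y \to X$ with $w(u)(y) = x$. The functor $w$ is \emph{flat} if $\el(w)$ is cofiltered. The following is the main theorem of \cite{FTT}, where it appears as Theorems~1.3.4 and~10.2.2.\footnote{Smallness of $\ca{A}$ is implicit there, and it is necessary because $\Rep(G)$ is essentially small. The tensor product in the coend is taken over $R$, as in \cite[Theorem~2.2.1]{FTT}; the subscript $B$ in \cite[Theorem~10.2.2]{FTT} is a misprint.}

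\begin{thm}[Sch\"appi]\label{MAIN_THM}
Suppose that $B$ is commutative. Let $\ca{A}$ be an essentially small additive $R$-linear symmetric monoidal category in which every object has a dual, and let $w \colon \ca{A} \to \Mod_B$ be $R$-linear and symmetric strong monoidal. Assume that
\begin{enumerate}
\item[i)] $w$ is faithful and reflects isomorphisms;
\item[ii)] $w$ is flat;
\item[iii)] every morphism $u$ of $\ca{A}$ for which $w(u)$ has a finitely generated projective cokernel has a cokernel in $\ca{A}$, and $w$ preserves it.
\end{enumerate}
Then
\[
H = \int^{X \in \ca{A}} wX \otimes_R (wX)^\vee
\]
is the coordinate ring of an affine groupoid $G$ over $R$ acting on $\Spec(B)$, and $H$ is flat as a left and as a right $B$-module. The functor $w$ is the composite of a symmetric strong monoidal $R$-linear equivalence $\ca{A} \to \Rep(G)$ and the forgetful functor.
\end{thm}

The idea of the proof is as follows. By flatness, an element of $H \otimes_B M$ is the germ $[x,f]$ of a linear map $f \colon wX \to M$ at an element $x \in wX$. If $M$ is a comodule and $\rho(m) = [x,f]$, then the counit law says that $f(x) = m$, and coassociativity says that the germ is represented by a morphism of comodules. So each Cauchy comodule is a quotient $p \colon wX \to M$. The germ of $p$ at any element of its kernel is zero, and this provides relations in $\ca{A}$. Essential surjectivity and fullness both follow. The whole argument is contained in Lemma~\ref{GERM_LEMMA} and Section~\ref{RECOGNITION_SECTION}.

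Several ingredients are known. The coend and the formulas for its Hopf algebroid structure are classical \cite{SAAVEDRA, DELIGNE, ULBRICH, JOYAL_STREET}; we verify them to keep the proof self-contained. Such coends are also studied as infinite comatrix corings \cite{EG}. The filtered colimit formula is a standard property of flat functors (see for example \cite[\S 2.1]{SZLACHANYI}). The use of a split kernel together with condition iii) comes from \cite[\S 6]{SZLACHANYI} and \cite[\S 8.3]{FTT}. In the setting of bialgebroids, generation by Cauchy comodules is one of the conclusions of \cite[Theorem~6.8]{SZLACHANYI}. Our contribution is to prove generation first, directly from coassociativity (Lemma~\ref{GENERATORS_LEMMA}), and to obtain the equivalence from it and a single statement about relations (Lemma~\ref{RELATIONS_LEMMA}). This removes the presheaf category, the Kan extension and the comparison adjunction from the proof. We will also see that faithfulness follows from the other hypotheses.

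\subsection{Outline}

In Section~\ref{COALGEBROID_SECTION} we construct $H$ and describe it as a filtered colimit. In Section~\ref{RECOGNITION_SECTION} we prove that $\ca{A} \simeq \Rep(H)$. Neither section uses the monoidal structure or the commutativity of $B$. In Section~\ref{GROUPOID_SECTION} we construct the groupoid and complete the proof of Theorem~\ref{MAIN_THM}. Appendix~\ref{COSMOS_APPENDIX}, which is not needed for that proof, treats the version of the theorem in which $\Mod_R$ is replaced by an arbitrary cosmos.

\tableofcontents

\section{The coalgebroid of a flat functor}\label{COALGEBROID_SECTION}

In this section and the next, $B$ is any $R$-algebra, $\ca{A}$ is an essentially small additive $R$-linear category, and $w \colon \ca{A} \to \Mod_B$ is an $R$-linear functor whose values are finitely generated and projective. For $u \colon Y \to X$ in $\ca{A}$, $y \in wY$ and $f \colon wX \to M$ we abbreviate $w(u)(y)$ to $uy$ and $f \circ w(u)$ to $fu$. We write $e_i \in wX$ and $e^i \in (wX)^\vee = \Hom_B(wX,B)$ for a finite dual basis, so that $x = \sum_i e^i(x)e_i$ for all $x \in wX$.

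\subsection{Matrix coefficients}\label{COEFFICIENTS_SECTION}

Let $H = \int^X wX \otimes_R (wX)^\vee$. The algebra $B$ acts on the left through $wX$ and on the right through $(wX)^\vee$. For every $B$-module $M$ we have $(wX)^\vee \otimes_B M \cong \Hom_B(wX,M)$, and therefore
\[
H \otimes_B M \cong \int^X wX \otimes_R \Hom_B(wX,M).
\]
In other words, $H \otimes_B M$ is the $R$-module generated by symbols $[x,f]$, for $x \in wX$ and $f \in \Hom_B(wX,M)$, subject to $R$-bilinearity and to the relations
\begin{equation}\label{RELATION_EQ}
[uy,f] = [y,fu].
\end{equation}
The case $M = B$ is a presentation of $H$, and in general $[x,f] = \sum_i [x,e^i] \otimes f(e_i)$.

For $f \colon wX \to M$ let $f^\sharp \colon wX \to H \otimes_B M$ be the $B$-linear map $x \mapsto [x,f]$. Relation \eqref{RELATION_EQ} says that $f^\sharp u = (fu)^\sharp$. Hence the formulas
\[
\varepsilon[x,\phi] = \phi(x), \qquad \Delta[x,\phi] = [x,\phi^\sharp] = \sum_i [x,e^i] \otimes [e_i,\phi]
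\]
respect \eqref{RELATION_EQ} and define bimodule maps $H \to B$ and $H \to H \otimes_B H$. They make $H$ a coalgebroid. Indeed, both iterates of $\Delta$ send $[x,\phi]$ to $\sum_{i,j} [x,e^i] \otimes [e_i,e^j] \otimes [e_j,\phi]$, and the counit laws follow from $x = \sum e^i(x)e_i$ and $\phi = \sum e^i \cdot \phi(e_i)$. Expanding in a dual basis also gives
\begin{equation}\label{RULES_EQ}
\begin{gathered}
(\varepsilon \otimes M)[x,f] = f(x), \qquad (\Delta \otimes M)[x,f] = [x,f^\sharp], \\
(H \otimes g)[x,f] = [x,gf]
\end{gathered}
\end{equation}
for all $B$-linear maps $f \colon wX \to M$ and $g \colon M \to M'$.

By \eqref{RULES_EQ}, the map $\rho_X = \id^\sharp$ makes $wX$ a Cauchy comodule, and a $B$-linear map $f$ from $wX$ to a comodule $(M,\rho)$ is a morphism of comodules if and only if
\begin{equation}\label{MORPHISM_EQ}
\rho f = f^\sharp .
\end{equation}
By \eqref{RELATION_EQ}, every $w(u)$ is a morphism of comodules. Thus $w$ lifts to an $R$-linear functor
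\[
N \colon \ca{A} \to \Rep(H), \qquad X \mapsto (wX,\rho_X).
\]

\subsection{Matrix coefficients as germs}

Flatness enters only through the next lemma.

\begin{lemma}\label{GERM_LEMMA}
Suppose that $w$ is flat, and let $M$ be a $B$-module.
\begin{enumerate}
\item[a)] Every element of $H \otimes_B M$ is of the form $[x,f]$.
\item[b)] If $[x,f] = [x,g]$, where $x \in wX$, then there are $u \colon Y \to X$ and $y \in wY$ with $uy = x$ and $fu = gu$.
\item[c)] The right $B$-module $H$ is flat.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider the colimit of the $R$-modules $\Hom_B(wX,M)$, indexed by the objects $(X,x)$ of the filtered category $\el(w)^{\op}$. It is generated by symbols $[x,f]$ subject to \eqref{RELATION_EQ} and to $R$-linearity in $f$. These relations imply $R$-linearity in $x$: for $r \in R$ and $z = (x_1,x_2) \in w(X \oplus X)$ they give
\[
[rx_1 + x_2, f] = [z, f(r\pr_1 + \pr_2)] = r[x_1,f] + [x_2,f].
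\]
So this filtered colimit is $H \otimes_B M$. Parts a) and b) are the usual description of elements and of equality in a filtered colimit. For $M = B$ we have written $H$ as a filtered colimit of the projective right $B$-modules $(wX)^\vee$, which proves c).
\end{proof}

\section{The recognition theorem for coalgebroids}\label{RECOGNITION_SECTION}

\subsection{Statement of the theorem}

The following is \cite[Theorem~8.2.3]{FTT} without the assumption that $w$ is faithful. Its hypotheses are in force throughout this section.

\begin{thm}\label{COALGEBROID_THM}
Suppose that $w$ reflects isomorphisms and satisfies conditions ii) and iii) of Theorem~\ref{MAIN_THM}. Then $N \colon \ca{A} \to \Rep(H)$ is an equivalence, and $H$ is flat as a right $B$-module.
\end{thm}

\subsection{Generators and relations for comodules}

\begin{lemma}\label{GENERATORS_LEMMA}
Every element $m$ of a comodule $(M,\rho)$ lies in the image of a morphism of comodules $wY \to M$ for some $Y \in \ca{A}$.
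\end{lemma}

\begin{proof}
By Lemma~\ref{GERM_LEMMA}~a) we can write $\rho(m) = [x,f]$. In view of \eqref{RULES_EQ}, the two comodule axioms evaluated at $m$ read
\[
f(x) = m \qquad\text{and}\qquad [x,\rho f] = [x,f^\sharp].
\]
Lemma~\ref{GERM_LEMMA}~b) gives $u \colon Y \to X$ and $y \in wY$ with $uy = x$ and $\rho fu = f^\sharp u = (fu)^\sharp$. By \eqref{MORPHISM_EQ}, the map $fu$ is a morphism of comodules. It sends $y$ to $m$.
\end{proof}

\begin{lemma}\label{RELATIONS_LEMMA}
Let $p \colon wX \to M$ be a surjective morphism of comodules, where $(M,\rho)$ is a Cauchy comodule. Then there are a morphism $q \colon X \to Q$ in $\ca{A}$ and an isomorphism of comodules $\theta \colon wQ \to M$ with $p = \theta q$.
\end{lemma}

\begin{proof}
Since $M$ is projective, the kernel of $p$ is a direct summand of the $B$-module $wX$, so it has finitely many generators $x_1,\dots,x_n$. By \eqref{MORPHISM_EQ} we have
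\[
[x_j,p] = \rho\bigl(p(x_j)\bigr) = 0 = [x_j,0].
\]
Lemma~\ref{GERM_LEMMA}~b) gives morphisms $u_j \colon Y_j \to X$ such that $pu_j = 0$ and $x_j$ lies in the image of $w(u_j)$. Let $u \colon \bigoplus_j Y_j \to X$ have components $u_j$. The image of $w(u)$ is then the kernel of $p$, so $p$ is a cokernel of $w(u)$.

By iii), the morphism $u$ has a cokernel $q \colon X \to Q$, and $w(q)$ is a cokernel of $w(u)$ as well. Hence $p = \theta q$ for an isomorphism $\theta$ of $B$-modules. We have $\rho\theta q = \rho p = p^\sharp = \theta^\sharp q$, and $w(q)$ is surjective. Therefore $\rho\theta = \theta^\sharp$, and $\theta$ is an isomorphism of comodules.
\end{proof}

\subsection{The proof of the recognition theorem}

\begin{proof}[Proof of Theorem~\ref{COALGEBROID_THM}]
Let $M$ be a Cauchy comodule. Applying Lemma~\ref{GENERATORS_LEMMA} to finitely many generators of $M$ and taking the direct sum, we get a surjective morphism of comodules $wX \to M$. Lemma~\ref{RELATIONS_LEMMA} gives $M \cong NQ$. Thus $N$ is essentially surjective.

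Let $g \colon wX \to wY$ be a morphism of comodules. Apply Lemma~\ref{RELATIONS_LEMMA} to the surjection $(g,\id) \colon w(X \oplus Y) \to wY$. We obtain $(q_1,q_2) \colon X \oplus Y \to Q$ and an isomorphism $\theta$ with
\[
\theta \circ w(q_1) = g \qquad\text{and}\qquad \theta \circ w(q_2) = \id .
\]
As $w$ reflects isomorphisms, $q_2$ is invertible, and $g = w(q_2^{-1}q_1)$. Thus $N$ is full.

Finally, suppose that $w(u) = 0$. By iii), $u$ has a cokernel $q$ and $w(q)$ is invertible. Then $q$ is invertible, and $qu = 0$ gives $u = 0$. Thus $N$ is faithful. The flatness of $H$ is Lemma~\ref{GERM_LEMMA}~c).
\end{proof}

\section{Affine groupoids over commutative rings}\label{GROUPOID_SECTION}

Now let $B$, $\ca{A}$ and $w$ be as in Theorem~\ref{MAIN_THM}; conditions i)--iii) will not be used until Section~\ref{FINAL_SECTION}. We use the structure isomorphisms of $w$ to identify $w(X \otimes Y)$ with $wX \otimes_B wY$ and $wI$ with $B$. Strong monoidal functors preserve duals. Hence each $wX$ is finitely generated and projective, so Section~\ref{COEFFICIENTS_SECTION} applies. Moreover, if $\ev \colon X^\ast \otimes X \to I$ exhibits $X^\ast$ as a dual of $X$, then the pairing $w(\ev)$ identifies $w(X^\ast)$ with $(wX)^\vee$.

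\subsection{The multiplication}\label{MULTIPLICATION_SECTION}

Define
\[
[x,\phi] \cdot [y,\psi] = [x \otimes y, \phi \otimes \psi].
\]
The right hand side is $R$-linear in each of the four variables. It respects the relations in each factor, by \eqref{RELATION_EQ} for the morphisms $u \otimes \id$ and $\id \otimes u$. Relation \eqref{RELATION_EQ} for the associativity, symmetry and unit constraints of $\ca{A}$ shows that this product makes $H$ a commutative $R$-algebra with unit $[1,\id_B]$. The maps
\[
s,t \colon B \to H, \qquad s(b) = [b,\id_B], \qquad t(b) = [1, b\id_B]
\]
are homomorphisms of $R$-algebras, and the bimodule structure of $H$ is given by $bhb' = s(b)\,h\,t(b')$.

If $(e_i,e^i)$ and $(d_j,d^j)$ are dual bases of $wX$ and $wY$, then $(e_i \otimes d_j, e^i \otimes d^j)$ is a dual basis of $w(X \otimes Y)$. Therefore
\begin{align}
\Delta\bigl([x,\phi][y,\psi]\bigr) &= \sum_{i,j} [x,e^i][y,d^j] \otimes [e_i,\phi][d_j,\psi], \label{DELTA_EQ}\\
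\rho_{X \otimes Y}(x \otimes y) &= \sum_{i,j} [x,e^i][y,d^j] \otimes (e_i \otimes d_j). \label{TENSOR_EQ}
\end{align}
We also have $\Delta(1) = 1 \otimes 1$ and $\rho_I = s$.

By \eqref{DELTA_EQ}, $\Delta$ is a homomorphism of algebras. So is $\varepsilon$, since $\varepsilon(1) = 1$ and $(\phi \otimes \psi)(x \otimes y) = \phi(x)\psi(y)$. For every commutative $R$-algebra $S$ we thus obtain a category $G(S)$, naturally in $S$. Its objects are the $R$-algebra homomorphisms $a \colon B \to S$, and a homomorphism $g \colon H \to S$ is an arrow from $gs$ to $gt$. The identity of $a$ is $a\varepsilon$. The composite of $g$ followed by $g'$ is $(g,g') \circ \Delta$, where $(g,g')(h \otimes h') = g(h)g'(h')$. The category axioms are the coalgebroid axioms.

The tensor product of two comodules is their tensor product over $B$, with the coaction obtained by multiplying the components in $H$ of the two coactions. The unit is $(B,s)$, and the constraints are those of $\Mod_B$. So \eqref{TENSOR_EQ} and the equation $\rho_I = s$ say that the structure isomorphisms of $w$ are morphisms of comodules. They make $N$ a symmetric strong monoidal functor lifting $w$.

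\subsection{The antipode}\label{ANTIPODE_SECTION}

\begin{prop}\label{ANTIPODE_PROP}
Each category $G(S)$ is a groupoid, and there is an automorphism $\sigma$ of the $R$-algebra $H$ with $\sigma s = t$ and $\sigma t = s$.
\end{prop}

\begin{proof}
For $x \in wX$ let $\hat{x} \colon w(X^\ast) = (wX)^\vee \to B$ be evaluation at $x$, and put
\[
\sigma[x,\phi] = [\phi,\hat{x}].
\]
The transpose $u^\ast \colon X^\ast \to Y^\ast$ of a morphism $u \colon Y \to X$ satisfies $u^\ast\phi = \phi u$. Hence
\[
[\phi u,\hat{y}] = [u^\ast\phi,\hat{y}] = [\phi,\hat{y}u^\ast] = [\phi,\widehat{uy}],
\]
so $\sigma$ respects \eqref{RELATION_EQ}. For $u = \id$, the same computation shows that $\sigma$ does not depend on the choice of duals. Choosing $X^\ast \otimes Y^\ast$ as the dual of $X \otimes Y$ and $I$ as the dual of $I$, we see that $\sigma$ is a homomorphism of algebras with $\sigma s = t$ and $\sigma t = s$.

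The linear form $\sum_i \hat{e}_i \otimes e^i$ on $w(X^\ast \otimes X)$ is $w(\ev)$. Relation \eqref{RELATION_EQ} for the morphism $\ev$ therefore gives
\[
\sum_i [x,e^i] \cdot \sigma[e_i,\phi] = \sum_i [\phi,\hat{e}_i] \cdot [x,e^i] = [\phi \otimes x, w(\ev)] = [\phi(x),\id_B] = s\varepsilon[x,\phi].
\]
This says that any arrow $g$ of $G(S)$, followed by $g\sigma$, is the identity of $gs$. A category in which every arrow has a left inverse is a groupoid. So $g\sigma = g^{-1}$, and hence $g\sigma^2 = g$. Taking $S = H$ and $g = \id$ we get $\sigma^2 = \id$.
\end{proof}

\subsection{Tannaka duality for affine groupoids}\label{FINAL_SECTION}

\begin{proof}[Proof of Theorem~\ref{MAIN_THM}]
By Proposition~\ref{ANTIPODE_PROP}, $G = \Spec(H)$ is an affine groupoid acting on $\Spec(B)$. The lift $N \colon \ca{A} \to \Rep(G)$ of $w$ is symmetric strong monoidal by Section~\ref{MULTIPLICATION_SECTION}. By Theorem~\ref{COALGEBROID_THM} it is an equivalence, and $t$ is flat. Since $\sigma$ is an automorphism, $s = \sigma t$ is flat too.
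\end{proof}

\appendix

\section{The recognition theorem for arbitrary cosmoi}\label{COSMOS_APPENDIX}

\subsection{Statement of the theorem}

Let $\ca{V}$ be a cosmos, that is, a complete and cocomplete symmetric monoidal closed category. We use the basic theory of $\ca{V}$-categories and of weighted colimits $F \star T$ from \cite[Chapters~1--3]{KELLY}. Let $\ca{A}$ and $\ca{B}$ be small $\ca{V}$-categories, with presheaf categories $\Prs{A}$ and $\Prs{B}$. An object $P \in \Prs{B}$ is \emph{Cauchy} if $\Prs{B}(P,-)$ preserves small weighted colimits.

Let $w \colon \ca{A} \to \Prs{B}$ be a $\ca{V}$-functor with Cauchy values. The functor $L = - \star w \colon \Prs{A} \to \Prs{B}$ has the right adjoint $W$ given by $WM = \Prs{B}(w-,M)$, with unit $\eta$ and counit $\varepsilon$. Let $\Comod(C)$ be the $\ca{V}$-category of comodules of the comonad $C = LW$. Its forgetful functor to $\Prs{B}$ creates colimits and reflects isomorphisms. Let $\Rep(C)$ be the full subcategory of comodules whose underlying object is Cauchy. The components of $L\eta$ at the representable presheaves lift $w$ to a $\ca{V}$-functor $N \colon \ca{A} \to \Rep(C)$.

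\begin{thm}[Sch\"appi]\label{COSMOS_THM}
The $\ca{V}$-functor $N$ is an equivalence provided that
\begin{enumerate}
\item[i)] $w$ reflects isomorphisms;
\item[ii)] $L$ preserves the equalizer of every pair whose image under $L$ has a split equalizer;
\item[iii)] whenever $F \in \Prs{A}$ and $LF$ is Cauchy, the colimit $F \star \id_{\ca{A}}$ exists and is preserved by $w$.
\end{enumerate}
\end{thm}

This contains both forms of \cite[Theorem~6.1.1]{FTT}. The hypothesis there is that $J \star D$ exists and is preserved by $w$ whenever $J \star wD$ is Cauchy, for $J$ in a class of weights such that each $F \in \Prs{A}$ has the form $J \star \mathsf{y}D$. Here $D$ is a diagram in $\ca{A}$ and $\mathsf{y}$ is the Yoneda embedding. For such an $F$ and any $\ca{V}$-functor $T$ on $\ca{A}$, the colimits $F \star T$ and $J \star TD$ have the same universal property, so iii) follows.

\subsection{The proof of the theorem}

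We begin with the equalizer computation from the proof of Beck's theorem, as does \cite[\S 6.2]{FTT}. We then shorten the argument of \cite[\S 6.3]{FTT} by writing down an inverse of $N$.

\begin{proof}[Proof of Theorem~\ref{COSMOS_THM}]
For a comodule $(M,\rho)$ let $EM = \Comod(C)(N-,M)$, an object of $\Prs{A}$. By the definition of the hom-objects of comodules, there is an equalizer $e \colon EM \to WM$ of the pair
\[
W\rho,\ \eta_{WM} \colon WM \rightrightarrows WLWM .
\]
The image of this pair under $L$ has the equalizer $\rho \colon M \to CM$, split by $\varepsilon_M$ and $\varepsilon_{CM}$. By ii), $Le = \rho j$ for an isomorphism $j \colon LEM \to M$. Now $j = \varepsilon_M \circ Le$ underlies the canonical $\ca{V}$-natural morphism $c_M \colon EM \star N \to M$. So $c_M$ is invertible.

If $M$ is Cauchy, then so is $LEM$. By iii), the formula
\[
QM = EM \star \id_{\ca{A}}
\]
defines a $\ca{V}$-functor $Q \colon \Rep(C) \to \ca{A}$. This colimit is preserved by $w$, hence by $N$, and we get $\ca{V}$-natural isomorphisms $NQM \cong EM \star N \cong M$.

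The action $\ca{A}(-,X) \to ENX$ of $N$ on hom-objects induces a $\ca{V}$-natural morphism $\alpha_X \colon X \cong \ca{A}(-,X) \star \id_{\ca{A}} \to QNX$. By the Yoneda lemma, $N\alpha_X$ followed by the above isomorphism $NQNX \cong NX$ is the identity. So $w\alpha_X$ is invertible, and $\alpha_X$ is invertible by i). Thus $NQ \cong \id$ and $QN \cong \id$.
\end{proof}

\subsection{Hopf algebroids in a cosmos}

Let $\ca{B}$ be a commutative algebra $B$ in $\ca{V}$, regarded as a $\ca{V}$-category with one object. Then $\Prs{B} = \Mod_B$, and the Cauchy objects are the dualizable modules. The next statement supplies the monoidal part of the recognition theorem (cf.\ \cite[Corollary~10.2.1]{FTT}).

\begin{prop}
Suppose that $\ca{A}$ is a symmetric monoidal $\ca{V}$-category with duals and that $w$ is symmetric strong monoidal. Then $C \cong H \otimes_B -$ for a commutative Hopf algebroid $(B,H)$ in $\ca{V}$, and $N$ is symmetric strong monoidal. Under the hypotheses of Theorem~\ref{COSMOS_THM}, it is therefore a symmetric strong monoidal equivalence $\ca{A} \simeq \Rep(H)$.
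\end{prop}

\begin{proof}
Let $H$ be the enriched coend $\int^X wX \otimes (wX)^\vee$. Since each $wX$ is dualizable, $CM = \int^X wX \otimes \Mod_B(wX,M) \cong H \otimes_B M$. In Sections~\ref{COEFFICIENTS_SECTION}, \ref{MULTIPLICATION_SECTION} and \ref{ANTIPODE_SECTION}, read $[x,\phi]$ as the coprojection $wX \otimes (wX)^\vee \to H$, read $\phi(x)$ as evaluation, and read $\sum e^i \otimes e_i$ as the coevaluation $B \to (wX)^\vee \otimes_B wX$. Each element variable occurs exactly once on each side of each formula, so the formulas describe morphisms of $\ca{V}$. The first two formulas in \eqref{RULES_EQ} describe the counit and the comultiplication of $C$.

The families which define $\Delta$, $\varepsilon$, the product and $\sigma$ are composites of $\ca{V}$-natural families, so they are $\ca{V}$-natural \cite[\S\S 1.7--1.8]{KELLY} and descend to the coends. For $\sigma$ we use that $X \mapsto X^\ast$ is a $\ca{V}$-functor and that $w(X^\ast) \cong (wX)^\vee$, being the transpose of $w(\ev)$, is $\ca{V}$-natural. As the tensor product preserves colimits, the axioms can be checked on coprojections and their tensor products. There they are the computations already given, which use only \eqref{RELATION_EQ}, the coherence of $w$ and the triangle identities for duals. In Proposition~\ref{ANTIPODE_PROP}, $S$ now ranges over the commutative algebras in $\ca{V}$.
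\end{proof}

\end{document}
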